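\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Index{\operatorname{Index}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hl}{\widehat{\lambda}}

\begin{document}
\title{On the Rokhlin dualities for inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E:A\to P$ be a conditional expectation of index-finite type between unital $C^*$-algebras, and let $\hE$ be its dual. We give short proofs of two theorems of Lee and Osaka:
\begin{itemize}
\item passing from $E$ to $\hE$ exchanges the Rokhlin property with approximate representability;
\item if $A$ is simple, it also exchanges the tracial versions of these properties.
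\end{itemize}
The proofs rest on two identities between maps of central sequence algebras and one elementary comparison lemma. The finite depth hypothesis of the second theorem turns out to be unnecessary. We also show that one implication of the first theorem requires the previously implicit condition $\Index E\in P$.
\end{abstract}

\maketitle

\section{Introduction}

Izumi proved in \cite{Izumi:finite} that, for actions of finite abelian groups, the Rokhlin property and approximate representability are dual to each other, and Phillips obtained the tracial analogue in \cite{Phillips}. The strict notions were carried over to inclusions $P\subset A$ of index-finite type by Osaka, Kodaka, and Teruya \cite{OKT}, and the tracial Rokhlin property by Osaka and Teruya \cite{OT}. Here the basic construction $B$ takes the place of the crossed product. Lee and Osaka completed the proof of the strict duality \cite[Theorem 3.16]{LO}, and established the tracial duality for simple $A$ and inclusions of finite depth \cite[Theorem 4.24]{LO}. The strict duality has recently been applied to Hopf $C^*$-algebra actions in \cite{AL}.

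The tracial proof in \cite{LO} constructs the dual projections and checks their relations separately for each of four implications. It must then move a small projection between the sequence algebras of $P$, $A$, and $B$. This step uses property (SP), comparison results from \cite{LO:split}, and outerness of the expectation in the sense of \cite{Osaka}. Outerness is where finite depth enters: it is a theorem of Izumi for irreducible finite depth inclusions of simple $C^*$-algebras \cite[Corollary 7.6]{Izumi:inclusion}. The later duality theorems for the weak tracial properties in \cite{LO:weak}, which we do not treat, also carry outerness hypotheses.

This note shortens both halves of the argument. For the algebraic half we use a map $S$ from the central sequence algebra of $A$ to that of $P$, and a map $T$ in the opposite direction. The Rokhlin properties say that $S$ sends some projection to a large projection. By a sum of squares identity, the relations defining approximate representability say the same thing about $T$ (Lemma \ref{L:squares}). The basic construction interchanges $S$ and $T$ (Lemma \ref{L:exchange}), so no relations remain to be checked. For the analytic half we show that, in an inclusion of index-finite type whose larger algebra is simple and infinite dimensional, each nonzero positive element Cuntz dominates a nonzero positive element of the subalgebra (Lemma \ref{L:small}). This follows by a short maximality argument from the Pimsner--Popa inequality. Finite depth, outerness, and property (SP) do not appear. We quote only the basic facts on Watatani's construction and on Cuntz comparison listed in Section \ref{S:maps}.

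The maps themselves are not new. The map $T$ is the map $E^{-1}$ of \cite[Remark 2.2]{OKT}. The formula for the isomorphism $\theta$ below is applied to particular projections in \cite[Proposition 3.4]{OKT} and in \cite{LO}, and it is an instance of the Morita invariance of central sequence algebras (cf.\ \cite{Kirchberg}). A counterpart of Lemma \ref{L:squares} for the map $S$ is \cite[Proposition 3.1]{LO:weak}.

\section{Two maps between central sequence algebras}\label{S:maps}

Let $\omega$ be either the cofinite filter on $\mathbb N$, as in \cite{LO}, or a free ultrafilter, as in \cite{LO:weak}. Everything below holds for both choices. For a unital $C^*$-algebra $D$ put
\[
D_\infty=\ell^\infty(\mathbb N,D)/\{(d_m)\mid \lim\nolimits_\omega\|d_m\|=0\},
\]
and identify $D$ with the constant sequences. A bounded linear map and its coordinatewise extension are denoted by the same letter. We call a projection $e\in D_\infty\cap D'$ \emph{faithful} if the map $D\ni x\mapsto xe$ is injective. All inclusions are unital.

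For positive elements, $a\lesssim b$ in $D$ means that $d_m^*bd_m\to a$ for some $d_m\in D$. We use the following standard facts (see \cite{Rordam}). If $a\le b$ or $a\in\overline{bDb}$, then $a\lesssim b$. If $a\lesssim b$, $a'\lesssim b'$, and $bb'=0$, then $a+a'\lesssim b+b'$. A subequivalence between two elements of a corner holds in that corner. For a projection $q$, we have $q\lesssim z$ if and only if $q=d^*zd$ for some $d$, if and only if $q$ is Murray--von Neumann equivalent to a projection in $\overline{zDz}$.

\begin{defn}[Watatani \cite{W}]
A conditional expectation $E:A\to P$ is of \emph{index-finite type} if it has a \emph{quasi-basis}, that is, elements $v_1,\dots,v_n\in A$ with
\[
a=\sum_i v_iE(v_i^*a)=\sum_iE(av_i)v_i^*\qquad(a\in A).
\]
Its \emph{index} is $\lambda=\Index E=\sum_iv_iv_i^*$.
\end{defn}

We fix such $E$ and $v_1,\dots,v_n$, and recall some facts from \cite{W} (see also \cite[Section 2.1]{OKT}). The index is a positive invertible central element of $A$, independent of the quasi-basis. A composition of expectations of index-finite type is of index-finite type. The basic construction $B=\operatorname{span}Ae_PA$ is a $C^*$-algebra containing $A$ and a projection $e_P$ which commutes with $P$, and it carries the dual expectation $\hE:B\to A$. These satisfy
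\[
e_Pae_P=E(a)e_P,\qquad \sum_iv_ie_Pv_i^*=1,\qquad \hE(ae_Pb)=\lambda^{-1}ab
\]
for $a,b\in A$, and hence for $a,b\in A_\infty$. It follows that the elements $v_ie_P\lambda^{1/2}$ form a quasi-basis for $\hE$, and that $x\mapsto xe_P$ gives isomorphisms
\begin{equation}\label{E:corner}
P\cong e_PBe_P,\qquad P_\infty\cong e_PB_\infty e_P .
\end{equation}
Since $e_P$ is full, every nonzero ideal of $B$ has nonzero intersection with $Pe_P$.

The Cauchy--Schwarz inequality, applied to $a=\sum_iv_iE(v_i^*a)$, gives $\|a\|\le\sum_i\|v_i\|^2\,\|E(a^*a)\|^{1/2}$. Thus we have a norm form of the Pimsner--Popa inequality \cite{PP,W}: there is $\kappa>0$ with
\begin{equation}\label{E:PP}
\|E(a)\|\ge\kappa\|a\|\qquad(a\in A_+).
\end{equation}
In particular, expectations of index-finite type are faithful.

If $y\in B_\infty$ commutes with $P$, then for $a\in A$
\begin{equation}\label{E:central}
a\sum_jv_jyv_j^*=\sum_{i,j}v_iE(v_i^*av_j)yv_j^*=\sum_iv_iyv_i^*a .
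\end{equation}
We can therefore define
\begin{align*}
S&:A_\infty\cap A'\to P_\infty\cap P', & S(x)&=E(\lambda x),\\
T&:P_\infty\cap P'\to A_\infty\cap A', & T(y)&=\sum_iv_iyv_i^* .
\end{align*}
We write $\hl$, $\hS$, $\hT$ for the corresponding objects of $\hE$, formed with the quasi-basis above.

\begin{lem}\label{L:exchange}
The formula $\theta(y)=\sum_iv_iye_Pv_i^*$ defines a $*$-isomorphism $\theta:P_\infty\cap P'\to B_\infty\cap B'$ with $\theta(y)e_P=ye_P$. A projection $e$ is faithful if and only if $\theta(e)$ is. Moreover,
\[
\hT(x)=\theta(S(x)),\qquad \lambda\hE(\theta(y))=T(y).
\]
If $\lambda\in P$, then $\hl=\lambda$, and these identities read
\begin{equation}\label{E:exchange}
\hT=\theta\circ S,\qquad \hS\circ\theta=T .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{E:central}, $\theta(y)$ commutes with $A$. Also
\[
\theta(y)e_P=\sum_iv_iE(v_i^*)ye_P=ye_P,
\]
and likewise $e_P\theta(y)=ye_P$, so $\theta(y)\in B_\infty\cap B'$. Conversely, by \eqref{E:corner} the equation $fe_P=ye_P$ defines a $*$-homomorphism $f\mapsto y$ from $B_\infty\cap B'$ to $P_\infty\cap P'$. It is inverse to $\theta$, because $f=\sum_iv_ife_Pv_i^*=\theta(y)$.

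The ideal $\{b\in B\mid b\theta(e)=0\}$ meets $Pe_P$ in $\{xe_P\mid x\in P,\ xe=0\}$, which proves the assertion on faithfulness. Next,
\[
\hT(x)=\sum_iv_ie_P\lambda xe_Pv_i^*=\theta(E(\lambda x)),\qquad
\lambda\hE(\theta(y))=\sum_iv_iyv_i^* .
\]
Finally $\hl=\hT(1)=\theta(E(\lambda))$, and this equals $\lambda$ when $\lambda\in P$.
\end{proof}

\begin{lem}\label{L:squares}
Let $e\in P_\infty\cap P'$ be a projection. Then $eT(e)e\ge e$. For a projection $r\in A_\infty\cap A'$ the following are equivalent:
\begin{enumerate}
\item $T(e)=r$;
\item $eae=E(a)e$ for all $a\in A$, $re=e=er$, and $r=\sum_ju_jeu_j^*$ for some finite family $\{u_j\}$ in $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d_i=ev_ie-E(v_i)e$. The sums $\sum_iv_iE(v_i^*)$, $\sum_iE(v_i)v_i^*$, and $\sum_iE(v_i)E(v_i^*)$ all equal $1$, and $e$ commutes with $P$. Hence
\[
\sum_id_id_i^*=eT(e)e-e ,
\]
which gives the inequality.

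Assume (1). As $r\le1$, both sides of this identity vanish. So $ere=e$, that is, $re=e=er$, and every $d_i$ is zero. Therefore
\[
eae=\sum_iev_ie\,E(v_i^*a)=\sum_iE(v_i)E(v_i^*a)e=E(a)e,
\]
and (2) holds with the family $\{v_i\}$.

Assume (2). Then $T(e)e=\sum_iv_iE(v_i^*)e=e$. Since $T(e)$ and $r$ commute with $A$,
\[
r=\sum_ju_jT(e)eu_j^*=T(e)r=\sum_iv_ierv_i^*=T(e).\qedhere
\]
\end{proof}

\section{Duality for inclusions: The strict case}

\begin{defn}[\cite{OKT}, {\cite[Definitions 3.3 and 3.4]{LO}}]
The expectation $E$ has the \emph{Rokhlin property} if $E(e)=\lambda^{-1}$ for some faithful projection $e\in A_\infty\cap A'$. It is \emph{approximately representable} if there are a faithful projection $e\in P_\infty\cap P'$ and a finite family $\{u_j\}$ in $A$ with $\sum_ju_jeu_j^*=1$ and $eae=E(a)e$ for all $a\in A$.
\end{defn}

\begin{thm}[{cf.\ \cite[Theorem 3.16]{LO}}]\label{T:strict}
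Let $P\subset A$ be unital $C^*$-algebras and $E:A\to P$ a conditional expectation of index-finite type.
\begin{enumerate}
\item $E$ has the Rokhlin property if and only if $\hE$ is approximately representable and $\Index E\in P$.
\item $E$ is approximately representable if and only if $\hE$ has the Rokhlin property.
\end{enumerate}
\end{thm}

\begin{proof}
If $E(e)=\lambda^{-1}$, then $E$ fixes $\lambda^{-1}$, so $\lambda\in P$. Thus $E$ has the Rokhlin property exactly when $\lambda\in P$ and $S(e)=1$ for some faithful projection $e$. By Lemma \ref{L:squares}, $E$ is approximately representable exactly when $T(e)=1$ for some faithful projection $e$. The same applies to $\hE$. Lemma \ref{L:exchange} now gives (1), and it gives (2) whenever $\lambda\in P$, for instance when the index is a scalar.

It remains to see that each side of (2) forces $\lambda\in P$. Suppose that $e$ witnesses approximate representability of $E$, and put $a=\lambda-E(\lambda)$. Then $ae=e\lambda e-E(\lambda)e=0$, so $E(a^2)e=ea^2e=0$. Since $e$ and $E$ are faithful, $a=0$.

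Suppose instead that $\theta(e)$ witnesses the Rokhlin property of $\hE$. Then $\hl\in A$, and applying $\hE$ to $\hl e_P=\theta(E(\lambda))e_P=E(\lambda)e_P$ gives $\hl=E(\lambda)$. Hence
\[
\mu:=T(e)=\lambda\hE(\theta(e))=\lambda E(\lambda)^{-1}
\]
is a positive invertible central element of $A$ with $E(\mu)=1$. Lemma \ref{L:squares} gives $\mu e\ge e$. Conjugating by $v_i$ and summing, we get $\mu^2\ge\mu$, so $\mu\ge1$. As $E$ is faithful, $\mu=1$, that is, $\lambda=E(\lambda)$.
\end{proof}

\begin{rem}
The condition $\Index E\in P$ in (1) is automatic for simple $A$. It is not stated in \cite{OKT,LO}, where the computations let the index commute with $e_P$, but it cannot be omitted. Let $D$ be the CAR algebra, embedded diagonally as $P$ in $A=D\oplus D$, and let $E(a,b)=\frac13a+\frac23b$. Then $(\sqrt3,0)$, $(0,\sqrt{3/2})$ is a quasi-basis and $\lambda=(3,\frac32)\notin P$, so $E$ does not have the Rokhlin property. However, if $p\ne0,1$ is a projection in $D_\infty\cap D'$, then $e=(p,1-p)$ is faithful and $S(e)=1$. Thus $\hT(e)=1$, and $\hE$ is approximately representable.
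\end{rem}

\section{Duality for inclusions: The tracial case}

\subsection{Small elements of the subalgebra}
The next lemma takes over the role of \cite[Lemmas 4.19--4.21]{LO}. For the diagonal inclusion $C\subset M_n(C)$ its first assertion is a familiar consequence of Glimm's halving lemma.

\begin{lem}\label{L:small}
Let $F:D\to C$ be a conditional expectation of index-finite type, where $D$ is unital, simple, and infinite dimensional. For each nonzero $z\in D_+$ there is a nonzero $x\in C_+$ with $x\lesssim z$ in $D$. The same conclusion holds for the inclusion $C_\infty\subset D_\infty$.
\end{lem}

\begin{proof}
Take $\kappa$ as in \eqref{E:PP} for $F$, and put $\epsilon=\kappa/3$. The algebra $\overline{zDz}$ is infinite dimensional, since otherwise the simple unital algebra $D$ would be a matrix algebra. So it contains mutually orthogonal nonzero positive elements $b_1,b_2,\dots$. Put
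\begin{gather*}
\Sigma=\{c\in D_+\mid c\lesssim b_1+\dots+b_k\text{ for some }k\},\\
t=\sup\{\|F(c)\|\mid c\in\Sigma,\ \|c\|\le1\}\le1 .
\end{gather*}
Choose a positive contraction $c\lesssim b_1+\dots+b_k$ with $\|F(c)\|>t-\epsilon$. Let $x$ and $x'$ be the positive and negative parts of $F(c)-(t-\epsilon)1$. Then $0\ne x\in C_+$. We claim that $\epsilon^2x^2\le xcx$, which gives $x\lesssim c\lesssim z$.

If the claim fails, the positive part $w$ of $x(\epsilon^2-c)x$ is nonzero. By simplicity there is a nonzero $d\in wDb_{k+1}$. Put $y=xd$. Then
\[
y^*(\epsilon^2-c)y=d^*wd
\]
is positive and nonzero. After scaling $d$ we have $\|y\|=1$, and so $\|c^{1/2}y\|\le\epsilon$. Since $yy^*\lesssim b_{k+1}$, the element $c+yy^*$ belongs to $\Sigma$. The $C^*$-identity for the row $(c^{1/2}\ \ y)$ gives
\[
\|c+yy^*\|=\left\|\begin{pmatrix}c&c^{1/2}y\\ y^*c^{1/2}&y^*y\end{pmatrix}\right\|\le1+\epsilon ,
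\]
whence $\|F(c+yy^*)\|\le(1+\epsilon)t\le t+\epsilon$. On the other hand,
\[
F(c+yy^*)-(t-\epsilon)1=\bigl(x+F(yy^*)\bigr)-x' .
\]
The term in parentheses is positive and has norm at least $\kappa=3\epsilon$. It is orthogonal to $x'$, because $F(yy^*)=xF(dd^*)x$. Hence $\|F(c+yy^*)\|\ge t+2\epsilon$. This contradiction proves the claim.

Now let $z=[(z_m)]\in D_\infty$ be nonzero, with $z_m\ge0$. We may assume $\|z\|>1$. Whenever $\|z_m\|>1$, the first part applied to $(z_m-1)_+$ gives $x_m\in C_+$ of norm one and $y_m\in(z_m-1)_+^{1/2}D$ with $\|y_m^*y_m-x_m\|<1/m$. For the other $m$ put $x_m=y_m=0$. Both sequences are bounded, and $y_m^*(z_m-1)y_m\ge0$. Their classes therefore satisfy $0\ne x=y^*y\le y^*zy$, so $x\lesssim z$.
\end{proof}

\subsection{The duality theorem}
From here on, $z$ always denotes a nonzero positive element.

\begin{defn}[Osaka and Teruya \cite{OT}, as in {\cite[Definition 4.15]{LO}}]\label{D:TR}
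The expectation $E$ has the \emph{tracial Rokhlin property} if for each $z\in P_\infty$ there is a faithful projection $e\in A_\infty\cap A'$ such that $g=\lambda E(e)$ is a projection and $1-g\lesssim z$ in $A_\infty$.
\end{defn}

\begin{defn}[Lee and Osaka {\cite[Definition 4.17]{LO}}]
The expectation $E$ is \emph{tracially approximately representable} if for each $z\in A_\infty$ there are a faithful projection $e\in P_\infty\cap P'$, a projection $r\in A_\infty\cap A'$, and a finite family $\{u_j\}$ in $A$ such that
\begin{enumerate}
\item $eae=E(a)e$ for all $a\in A$,
\item $\sum_ju_jeu_j^*=r$ and $re=e=er$,
\item $1-r\lesssim z$ in $A_\infty$.
\end{enumerate}
\end{defn}

The following is \cite[Theorem 4.24]{LO} with the finite depth hypothesis removed.

\begin{thm}\label{T:tracial}
Let $P\subset A$ be unital $C^*$-algebras with $A$ simple, and $E:A\to P$ a conditional expectation of index-finite type.
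\begin{enumerate}
\item $E$ has the tracial Rokhlin property if and only if $\hE$ is tracially approximately representable.
\item $E$ is tracially approximately representable if and only if $\hE$ has the tracial Rokhlin property.
\end{enumerate}
\end{thm}

\begin{proof}
The index is a scalar, so \eqref{E:exchange} holds. Let $\mathcal Q_S\subset P_\infty\cap P'$ be the set of projections of the form $1-S(e)$, and $\mathcal Q_T\subset A_\infty\cap A'$ the set of projections of the form $1-T(e)$, where in both cases $e$ is a faithful projection. By Lemmas \ref{L:exchange} and \ref{L:squares}, the four properties, in the order stated, mean the following.
\begin{itemize}
\item[(a)] For each $z\in P_\infty$ there is $q\in\mathcal Q_S$ with $q\lesssim z$ in $A_\infty$.
\item[(b)] For each $z\in B_\infty$ there is $q\in\mathcal Q_S$ with $\theta(q)\lesssim z$ in $B_\infty$.
\item[(c)] For each $z\in A_\infty$ there is $q\in\mathcal Q_T$ with $q\lesssim z$ in $A_\infty$.
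\item[(d)] For each $z\in A_\infty$ there is $q\in\mathcal Q_T$ with $q\lesssim z$ in $B_\infty$.
\end{itemize}
The implication (c)$\Rightarrow$(d) is trivial.

(b)$\Rightarrow$(a): Given $z\in P_\infty$, apply (b) to $ze_P$. Then
\[
qe_P=\theta(q)e_P\le\theta(q)\lesssim ze_P .
\]
By \eqref{E:corner}, $q\lesssim z$ in $P_\infty$, and hence in $A_\infty$.

For the other two implications, suppose first that $A$ is infinite dimensional.

(d)$\Rightarrow$(c): Let $B_1$ be the basic construction of $\hE$, with Jones projection $e_A$. It is simple, because its full corner $e_AB_1e_A\cong A$ is. Given $z\in A_\infty$, Lemma \ref{L:small} for the composed expectation $B_1\to B\to A$ gives a nonzero positive $x\in A_\infty$ with $x\lesssim ze_A$. Apply (d) to $x$. Then
\[
qe_A\le q\lesssim x\lesssim ze_A\quad\text{in }(B_1)_\infty ,
\]
and \eqref{E:corner} for $\hE$ shows that $q\lesssim z$ in $A_\infty$.

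(a)$\Rightarrow$(b): We first check that $B$ is simple. By (a) there is a faithful projection $e\in A_\infty\cap A'$ for which $\hT(e)=\theta(S(e))$ is a projection. By Lemma \ref{L:squares}, $ebe=\hE(b)e$ for all $b\in B$. Let $\pi$ be the quotient map by a proper closed ideal of $B$. It is isometric on the simple algebra $A$, hence on $A_\infty$. If $b\in B_+$ and $\pi(b)=0$, then $\pi$ annihilates $ebe=\hE(b)e\in A_\infty$. So $\hE(b)e=0$, and $b=0$ because $e$ and $\hE$ are faithful.

Thus Lemma \ref{L:small} applies to the diagonal inclusion $P\subset M_n(B)$. The expectation is the normalized trace $M_n(B)\to B$, which has the quasi-basis $\{\sqrt n\,e_{ij}\}$, followed by $E\circ\hE$. Given $z\in B_\infty$, we obtain a nonzero positive $x\in P_\infty$ with $x\otimes1_n\lesssim z\otimes e_{11}$. Apply (a) to $x$, and put $V=\sum_iv_ie_P\otimes e_{1i}$. In $M_n(B_\infty)$ we have
\[
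\theta(q)\otimes e_{11}=V(q\otimes1_n)V^*\lesssim q\otimes1_n\lesssim x\otimes1_n\lesssim z\otimes e_{11},
\]
so $\theta(q)\lesssim z$ in $B_\infty$.

Finally, let $A$ be a matrix algebra, so that $A_\infty\cap A'=\mathbb C_\infty$. If (a) holds, then $S(e)=\lambda e$ is a projection for some nonzero projection $e$. Hence $\lambda=1$ and $0=1-S(1)\in\mathcal Q_S$, which gives (b). If $q$ and $z$ are as in (d), then $q$ is central in $B_\infty$, and $q=d^*zd$ for some $d\in qB_\infty$. Since $B$ is finite dimensional, the $C^*$-algebra $qB_\infty$ is finite. So $d$, and therefore $qz$, is invertible in it. Thus $q\le Kz$ for some $K>0$, which gives (c).
\end{proof}

The tracial Rokhlin property is also formulated with $z$ in the larger algebra (see \cite[Section 3]{LO:weak}). When that algebra is simple, the choice makes no difference.

\begin{cor}\label{C:tests}
Suppose that $A$ is simple and $E$ has the tracial Rokhlin property. Then the condition of Definition \ref{D:TR} can be met for every $z\in A_\infty$. If $z\in P_\infty$, it can be met with $1-g\lesssim z$ in $P_\infty$.
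\end{cor}

\begin{proof}
For infinite dimensional $A$ the first assertion follows from Lemma \ref{L:small}, and for a matrix algebra we saw that $g=1$ is possible. The second assertion was obtained in the course of (a)$\Rightarrow$(b)$\Rightarrow$(a).
\end{proof}

\begin{rem}
Corollary \ref{C:tests} applies to $\hE$ when $B$ is simple, or equivalently when $P$ is. If $B$ is not simple, Theorem \ref{T:tracial}(2) is to be read with $z\in A_\infty$, as Definition \ref{D:TR} prescribes. Indeed, allowing $z$ in a proper ideal of $B$ would force $g=1$, since the quotient map is isometric on $A_\infty$, and one would be back at the strict Rokhlin property.
\end{rem}

\begin{rem}
For the cofinite filter, the definitions allow $z=[(1,0,1,0,\dots)]$, which forces the error to vanish along a subsequence. The proof does not exploit this. Besides covering ultrapowers, it applies unchanged if $z$ is restricted to constant sequences in both definitions, in the spirit of \cite{Phillips}. In that case only the first assertion of Lemma \ref{L:small} is needed.
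\end{rem}

\end{document}
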